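# Bursts and persistent order in the spin self-organization of a Doppler-broadened gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the nonlinear onset of spin self-organization for a thermal gas of driven two-level atoms in an optical cavity. Earlier work obtained the threshold from linear theory and found a weak and a strong regime above it in semiclassical simulations. We show that near threshold the quantum mean-field dynamics, including recoil and cavity loss, converges to an amplitude equation with two parameters. The order parameter is linear in the distance from threshold, unlike the square-root law of the Dicke model. When the Doppler width far exceeds the transition frequency and the cavity is fast, the order is a single hyperbolic-secant burst, ended by the Bloch–Siegert shift of the resonant atoms. We give its height, its duration and the kinetic energy it removes in closed form. Without this shift the order persists. A narrow cavity makes the order long-lived at every coupling above threshold.

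*Introduction.*— Driven atoms in a cavity order spontaneously when the light they scatter can sustain the pattern that scatters it. The pattern may involve the density [1,2] or the spin [3], and the standard description is the Dicke model [4]. Thermal motion can make the threshold non-monotonic in temperature [5]. For Raman-coupled spins it gives a Dawson-function threshold that has been compared with experiment [6].

Nairn *et al.* [7] treated spin and motion together and showed that Doppler resonances push the threshold far below that of spatial self-organization. Above threshold, their truncated Wigner simulations showed a *weak* regime in which the order decays, a *strong* regime in which it lasts, and a rapid loss of kinetic energy. Their analytical theory is linear, so it gives neither the size nor the lifetime of the order.

In this work we obtain these quantities analytically, with spin and motion both quantized. Resonant particles are known to invalidate the Landau expansion in classical plasmas, where the field saturates at the square of the growth rate [8,9]. Quantum recoil is known to reduce wave–particle dynamics to few-level equations [10,11], and Bloch vectors with a continuum of detunings govern pairing dynamics [12]. The new feature here is that the leading nonlinear response cancels between the two sides of the Doppler resonance. Saturation is then decided by two corrections of equal order: the slope of the velocity distribution and the Bloch–Siegert shift [13]. All derivations are in the Supplemental Material (SM).

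*Physical setup.*— We take the model of Ref. [7], with $\hbar=1$:

$$
\hat H=-\Delta\hat a^\dagger\hat a+\sum_j\Big[\frac{\hat p_j^2}{2m}+\frac{\omega_0}{2}\hat\sigma_j^z\Big]+Ng\hat X(\hat a+\hat a^\dagger),\qquad \hat X=\frac1N\sum_j\hat\sigma^x_j\cos k\hat x_j .
$$

The field decays at rate $\kappa>0$, the detuning is $\Delta<0$, and the rescaled coupling is $\Omega=-2Ng^2\Delta/(\kappa^2+\Delta^2)$. The atoms start in the lower spin state with uniform density. Their Doppler shifts $u=kp/m$ have a Gaussian distribution $f(u)$ of rms width $\delta_D$. We write $\omega_R=k^2/2m$ and $\omega=\omega_0+\omega_R$, and assume $\omega_0\ge0$ and $\omega_0\ne\omega_R$.

We use the quantum mean-field equations for $N\to\infty$ from which Ref. [7] derived its threshold. An atom of initial momentum $p$ reaches only the states $|n\rangle$ of momentum $p+nk$, with the spin flipped for odd $n$. It starts in $|0\rangle$ and evolves under

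$$
H=\sum_nE_n|n\rangle\langle n|+hV,\qquad V=\tfrac12\sum_n\big(|n+1\rangle\langle n|+\text{h.c.}\big),\tag{1}
$$

where $h=g\langle\hat a+\hat a^\dagger\rangle$ and $E_n=nu+n^2\omega_R+\omega_0[n\text{ odd}]$. The order parameter is $X=\int f(u)\langle V\rangle\,du$. Eliminating the other field quadrature gives exactly

$$
\mu\ddot h+\tau_c\dot h+h=-\Omega X,\qquad \mu=\frac1{\kappa^2+\Delta^2},\quad \tau_c=2\kappa\mu. \tag{2}
$$

*Stability analysis and amplitude equation.*— The threshold of Ref. [7] is

$$
\Omega_c^{-1}=\int_0^\infty e^{-\delta_D^2t^2/2}\sin\omega t\,dt .
$$

It was obtained by looking for a mode of zero frequency. In SM I we show that no oscillatory instability precedes it, and that above it exactly one mode grows, at a real rate $\gamma$. Define

$$
\eta=\frac1{\Omega_c}-\frac1\Omega,\qquad \varrho_0=2f(\omega),\qquad \varrho_1=\frac{\omega\varrho_0}{\delta_D^2},\qquad D_1=\frac{\tau_c}{\Omega_c}+\frac\pi2\varrho_1 .
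$$

Then $\gamma\simeq\eta/D_1$ near threshold. The atoms with $|u|\approx\omega$ are resonant, and their density at detuning $\epsilon=\omega-|u|$ is $\varrho_0+\varrho_1\epsilon+\dots$. The off-resonant couplings in Eq. (1) shift their transition by $ch^2$, where

$$
c=\frac{\omega_0}{4(\omega_0^2-\omega_R^2)} .\tag{3}
$$

Put $h=\gamma y(s)$, $s=\gamma t$ and $\epsilon=\gamma\varepsilon$. The resonant atoms are described by Bloch vectors obeying

$$
\partial_s\mathbf S=(y,\,0,\,\varepsilon+\xi y^2)\times\mathbf S,\qquad \mathbf S(-\infty)=(0,0,-1),
$$

where $\xi$ is an auxiliary parameter. Let $S_x^{(1)}$ be the part of $S_x$ linear in $y$. At $\xi=0$ we define two parameter-free functionals,

$$
\mathcal N_1[y]=\frac12\int\varepsilon\,(S_x-S_x^{(1)})\,d\varepsilon,\qquad 
\mathcal N_2[y]=\int\Big[y(1+S_z)+\frac12\partial_\xi S_x\Big]d\varepsilon .
$$

The integrals carry a cutoff $e^{-\varepsilon^2/2\Lambda^2}$, with $\Lambda\to\infty$. The amplitude equation is

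$$
y'=y-a\,\mathcal N_1[y]-b\,\mathcal N_2[y],\qquad a=\frac{\varrho_1}{D_1},\quad b=\frac{c\varrho_0}{D_1}. \tag{4}
$$

Note that $0<a<2/\pi$. Equation (4) has a unique solution with $y\simeq e^s$ as $s\to-\infty$.

**Result 1.** *Suppose this solution exists up to $s=L$. Start the thermal gas with a seed $h=0$, $0<\dot h=o(\gamma)$, and let $\Omega\downarrow\Omega_c$ with the other parameters fixed. Then, for a suitable origin of time, both $h/\gamma$ and $-\Omega_cX/\gamma$ converge to $y(\gamma t)$, uniformly for $\gamma t\le L$.*

This holds for every Doppler width and every cavity, in particular at the minimum of the threshold. On the time scale $1/\gamma$ the order parameter is therefore of first order in $\Omega-\Omega_c$. The Dicke model has exponent $1/2$ and classical trapping has exponent $2$.

*Weak spin self-organization.*— For $\omega_R\ll\omega_0\ll\delta_D$ we have

$$
b\simeq\frac{\delta_D^2}{2\pi\omega_0^2\,\big(1+\sqrt{2/\pi}\,\tau_c\delta_D\big)},
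$$

which is large unless the cavity is very slow.

**Result 2.** *There are absolute constants $b_0$ and $C$ such that, for $b\ge b_0$, the solution of Eq. (4) exists for all $s$ and satisfies, for some $s_0$,*

$$
\Big|\sqrt{\pi b}\,y(s)-\operatorname{sech}(s-s_0)\Big|\le\frac Cb\,e^{-|s-s_0|/2}.\tag{5}
$$

In this open region of parameters, crossing the threshold produces a single burst. To leading order in $\eta$ and $1/b$,

$$
|X(t)|=\frac{\eta}{\Omega_c\sqrt{\pi c\varrho_0D_1}}\,\operatorname{sech}\gamma(t-t_0).\tag{6}
$$

The persistence time, during which $X^2$ exceeds half its peak, is $2\ln(1+\sqrt2)/\gamma$.

The burst stops itself. Flipping a fraction $P_e$ of the atoms at resonance changes their off-resonant response, which lowers the static susceptibility by $2cP_e$. The field peaks when $2cP_e=\eta$ and then decays. This needs neither finite $N$ nor noise, and it survives as $\tau_c\to0$. It provides a mechanism for the weak regime that Ref. [7] observed at small $\omega_0/\delta_D$.

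*Strong spin self-organization.*— Without the Bloch–Siegert term the order cannot disappear.

**Result 3.** *For $b=0$ the solution of Eq. (4) exists for all $s$, and*

$$
\frac{y^2}2-\frac a3|y|^3\ \ge\ \Big(1-\frac{\pi a}2\Big)\int_{-\infty}^s y'^2\,ds' .\tag{7}
$$

*Hence $0<y<3/(2a)$, and $y$ is bounded away from zero for $s\ge0$. For fixed $a$ and $L$, a positive lower bound persists on $0\le s\le L$ when $|b|$ is small enough.*

The case $b=0$ is realized exactly at $\omega_0=0$. It is also approached for $\omega_0\gg\delta_D$ at fixed $a$, since $b/a=c\delta_D^2/\omega$.

A narrow cavity gives lasting order even where a fast one gives a burst, and here we need not stay close to threshold. Let $W(u,h)$ be the eigenvalue of Eq. (1) that continues $E_0=0$, and set

$$
F(h)=\frac{h^2}{2\Omega}+\int f(u)\,W(u,h)\,du .
$$

**Result 4.** *Let $\omega_0>\omega_R$, with $\omega_0/\omega_R$ not an odd integer. Fix any $\Omega>\Omega_c$ and $q=1+\Delta^2/\kappa^2$. Take the seed $h=0$, $\dot h=\kappa\varsigma$, with $\varsigma>0$ fixed and sufficiently small. As $\kappa\to0$, the field approaches solutions of*

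$$
\frac{d^2h}{d(\kappa t)^2}+2\frac{dh}{d(\kappa t)}=-q\,\Omega F'(h),\tag{8}
$$

*uniformly on bounded intervals of $\kappa t$. These solutions stay bounded away from zero at late times and approach the set of nonzero stationary points of $F$. Moreover,*

$$
F'(h)=-\eta h+(\varrho_1+3c\varrho_0)\,h|h|+O(|h|^3\ln|h|).\tag{9}
$$

The Landau function thus contains $|h|^3$, as in the mean-field theory of Dirac fermions [14], although the gas has no Fermi surface. Near threshold the order settles at

$$
|X|\simeq\frac{\Omega-\Omega_c}{\Omega_c^3\,(\varrho_1+3c\varrho_0)} .\tag{10}
$$

At the threshold minimum, $\omega\approx\Omega_c\approx1.31\,\delta_D$, this gives $|X|\approx0.92\,(\Omega/\Omega_c-1)$ for $\omega_R\ll\delta_D$.

*Loss of kinetic energy.*— In the setting of Result 1, the flipped fraction and the change of kinetic energy per atom are

$$
P_e=\frac{\gamma\varrho_0}2\int(1+S_z)\,d\varepsilon+o(\gamma),\qquad \delta E_{\rm kin}=-\omega_0P_e+O(\gamma^2).\tag{11}
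$$

After a burst, to leading order in $\eta$ and $1/b$,

$$
P_e=\frac\eta c,\qquad \delta E_{\rm kin}=-4(\omega_0^2-\omega_R^2)\Big(\frac1{\Omega_c}-\frac1\Omega\Big).\tag{12}
$$

Temperature and cavity parameters enter only through $\Omega_c$ and $\Omega$, so Eq. (12) can be tested without fitting.

*Conclusions and Outlook.*— We have extended the threshold of Ref. [7] to a nonlinear theory of the onset. It gives the scaling of the order parameter, closed forms for transient and persistent order, and the accompanying loss of kinetic energy. It also shows that the cavity linewidth can turn the weak regime into the strong one.

Several questions remain open. We have not solved Eq. (4) at intermediate $b$, so the boundary between the regimes is not located. The near-threshold limit is not uniform in the parameters, and for $\omega_0\gg\delta_D$ we expect it to apply only in a narrow range of $\Omega$. Our statements about the full dynamics cover any fixed number of growth times or cavity lifetimes. They do not exclude secondary instabilities or finite-$N$ relaxation at later times. The simulations of Ref. [7] are semiclassical and at finite $N$, so our comparison with them is qualitative.

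## Supplemental Material

Throughout, $G(t)=e^{-\delta_D^2t^2/2}$. The constant $C$ may change from line to line and does not depend on $\gamma$.

### I. Linear response and threshold

First-order perturbation theory in Eq. (1) gives

$$
X_1(t)=-\int_0^\infty G(\sigma)\sin(\omega\sigma)\,h(t-\sigma)\,d\sigma .
$$

Modes $e^{\lambda t}$ are therefore zeros of the entire function

$$
D(\lambda)=\frac{1+\tau_c\lambda+\mu\lambda^2}{\Omega}-\chi(\lambda),\qquad \chi(\lambda)=\int_0^\infty e^{-\lambda t}G(t)\sin\omega t\,dt .
$$

For $\operatorname{Re}\lambda>0$,

$$
\chi(\lambda)=\int_0^\infty\big[f(E-\omega)-f(E+\omega)\big]\frac{E\,dE}{\lambda^2+E^2},
$$

and the bracket is positive. Thus $\operatorname{Im}D/\operatorname{Im}\lambda\ge\tau_c/\Omega$, and by continuity this also holds on the imaginary axis. All zeros with $\operatorname{Re}\lambda\ge0$ are therefore real.

On $[0,\infty)$ the function $D$ increases from $D(0)=-\eta$ to infinity. It has one positive zero $\gamma$ if $\Omega>\Omega_c$, and none otherwise. At threshold, $D'(0)=\tau_c/\Omega_c-\pi f'(\omega)=D_1$, which gives $\gamma\simeq\eta/D_1$.

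### II. Bound on the nonlinear response

Let $X_r$ be the term of order $r$ in the Dyson series of $X$. Denote the interaction times by $t_1<\dots<t_r<t_{r+1}=t$, and put $\sigma_j=t_{j+1}-t_j$.

During interval $j$ the density matrix element is $|n_j\rangle\langle n_j'|$. Each interaction moves one of the two indices by one step and supplies a factor $\mp i/2$. Write $\ell_j=n_j-n_j'$ and $E_{n_j}-E_{n_j'}=\ell_ju+\varphi_j$. The trace with $V$ requires $|\ell_r|=1$, so $r$ is odd. After averaging over $u$ and taking the real part, each of at most $4^r$ paths contributes

$$
\pm2^{-r-1}\int_{\sigma_j>0}G(\Sigma)\sin\Phi\,\prod_{j=1}^rh(t_j)\,d^r\sigma,\qquad \Sigma=\sum_j\ell_j\sigma_j,\quad\Phi=\sum_j\varphi_j\sigma_j .
$$

Each of $t_1,\dots,t_r,t$ enters $\Sigma$ with coefficient $\pm1$.

The first interaction selects a pair of levels $\{0,\nu\}$, $\nu=\pm1$, which is degenerate at $u_0=-\nu\omega$. There are two cases.

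(i) *Both indices stay in the pair.* Then $\Phi=-u_0\Sigma$, and

$$
G(\Sigma)\sin\Phi=\pm\partial_{\sigma_1}\tilde G(\Sigma),\qquad \tilde G(\Sigma)=\int_\Sigma^\infty G(x)\sin\omega x\,dx .
$$

The integrand is odd, so $\tilde G$ is even and integrable.

(ii) *An index first leaves the pair in interval $j$.* It is then $-\nu$ or $2\nu$, and

$$
\Theta\equiv\ell_ju_0+\varphi_j\in\{\pm2\omega,\ \pm2(\omega_0-\omega_R)\}
$$

is nonzero. The derivative $\partial=\partial_{\sigma_j}-\ell_j\ell_1\partial_{\sigma_1}$, with $|\ell_j|\le2$, satisfies $\partial\Sigma=0$ and $\partial\Phi=\Theta$. Hence

$$
G(\Sigma)\sin\Phi=-\Theta^{-1}\,\partial\,[G(\Sigma)\cos\Phi].
$$

In both cases we integrate by parts once. The new kernel is bounded by a fixed integrable function of $\Sigma$. There result $O(r)$ bulk terms containing one factor $\dot h$, and at most two boundary terms in which two adjacent times coincide.

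Let $r\ge3$, and take all norms on $(-\infty,t]$, so that $\sup|h|\le\|\dot h\|_1$. In each term we use the kernel to integrate over one time that is neither differentiated nor merged, at the cost of $C\sup|h|$. The differentiated factor, or one of the merged factors, costs another $\|\dot h\|_1$. The remaining $r-2$ times are ordered. Absorbing powers of $r$ into $C^r$, we get

$$
|X_r(t)|\le\frac{C^r}{r!}\|\dot h\|_1^2\,\|h\|_1^{r-2}\le\gamma^2\frac{(C\|y\|_s)^r}{r!},\qquad \|y\|_s\equiv\int_{-\infty}^s(|y|+|y'|)\,ds' .\tag{S1}
$$

This also holds for complex $y$. Cauchy's estimate for the series $X_{\rm nl}=\sum_{r\ge3}X_r$ then gives

$$
\big|X_{\rm nl}[y]-X_{\rm nl}[\tilde y]\big|\le C\gamma^2M^2\|y-\tilde y\|_s,\qquad M=\max(\|y\|_s,\|\tilde y\|_s),\tag{S2}
$$

with $C$ uniform for bounded $M$.

The same bounds, without $\gamma^2$, hold for $\mathcal N_1$ and $\mathcal N_2$, uniformly in the cutoff. To see this, note that the $\varepsilon$ integral produces a Gaussian $G_\Lambda(\Sigma)$ of total mass $2\pi$. For $\mathcal N_1$ the kernel is $G_\Lambda'$, and case (i) applies. Every term of $\mathcal N_2$ has kernel $G_\Lambda$ and already contains a factor $y(s)$ or a factor $y^2$ at a single time. It therefore has the form of a boundary term.

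### III. Limit of the nonlinear response

We show that, for fixed $y$ with $\|y\|_L<\infty$,

$$
\gamma^{-2}X_{\rm nl}\ \longrightarrow\ \varrho_1\mathcal N_1[y]+c\varrho_0\mathcal N_2[y]\quad\text{uniformly for }s\le L.\tag{S3}
$$

Finite real sums of $e^s,e^{2s},\dots$ are dense in the norm $\|\cdot\|_L$. By (S1) and (S2) it suffices to treat such sums, one order $r$ at a time. The same density argument shows that the limit $\Lambda\to\infty$ exists.

For exponential fields the Dyson integrals are elementary. Joining ket and bra through $V$, we find that $X_r$ is a finite sum over closed nearest-neighbour walks $0,n_1,\dots,n_r,0$. Each walk has a real coefficient independent of $\gamma$, multiplied by

$$
\operatorname{Re}\int du\,f(u)\prod_{j=1}^r\frac{\gamma}{\pm i\gamma Z_j-E_{n_j}(u)},
$$

where the $Z_j$ are positive integers. We use three facts:

- Every factor has modulus at most one.
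- A factor is $O(\gamma)$ wherever $E_{n_j}$ is bounded away from zero.
- The modulus of a factor with $n_j\neq0$ has integral $O(\gamma|\ln\gamma|)$ against $f$.

Choose windows $|u\mp\omega|<\epsilon_0$, with $\epsilon_0=|\omega_0-\omega_R|/2$.

*Outside the windows.* The visits $n_1,n_r=\pm1$ cost $\gamma^2$. Any further nonzero $n_j$ makes the term $O(\gamma^3|\ln\gamma|)$. This leaves only the walks $(\pm1,0,\pm1)$ at $r=3$. Their leading term is imaginary, so their real part is $O(\gamma^3)$.

*Inside the windows.* The two windows contribute equally. Take $u=\omega-\epsilon$, with weight $2f(\omega-\epsilon)$. Here $E_{-1}=\epsilon$, while $E_1$ and $E_{-2}$ are bounded away from zero. We classify walks by their number of visits outside $\{0,-1\}$.

A walk with two or more such visits has at least two visits to $\{1,-2\}$. It is negligible by the argument just given.

For the other walks, put $\epsilon=\gamma\varepsilon$. Under $\varepsilon\to-\varepsilon$, each factor belonging to site $0$ or $-1$ goes to minus its complex conjugate.

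With *no* outside visit, there are $r$ such factors, at least two of them at site $-1$. The real part of the product is an odd rational function of $\varepsilon$, and hence is $O(\varepsilon^{-3})$. Only the odd part of the weight, $\varrho_1\epsilon+O(\epsilon^3)$, contributes. These walks sum to the nonlinear part of $S_x/2$, so dominated convergence gives $\gamma^2\varrho_1\mathcal N_1$.

With *one* outside visit, the corresponding factor equals $-\gamma/E_1$ or $-\gamma/E_{-2}$, up to a negligible $O(\gamma^2)$. The remaining product has an even rational real part that vanishes at infinity, and hence is $O(\varepsilon^{-2})$. By dominated convergence we may evaluate the weight and the denominators at resonance, where $E_1=2\omega$ and $E_{-2}=-2(\omega_0-\omega_R)$.

If this excursion lies within the ket or the bra, it acts to first order as a shift $-h^2/4E_1$ of level $0$, or $-h^2/4E_{-2}$ of level $-1$. The relative shift is

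$$
\frac{h^2}4\Big(\frac1{E_1}-\frac1{E_{-2}}\Big)=ch^2 ,
$$

which corresponds to $\xi=c\gamma$ and produces the term $\frac12\partial_\xi S_x$.

If instead one step of the excursion is the measured operator $V$, it contributes

$$
-\frac h{2E_1}|\psi_0|^2-\frac h{2E_{-2}}|\psi_{-1}|^2=-\frac h{2E_1}+ch\,(1+S_z),
$$

where $\psi_0$ and $\psi_{-1}$ are the two-level amplitudes. The first term on the right belongs to $X_1$. The walks with one outside visit thus sum to $\gamma^2c\varrho_0\mathcal N_2$, which proves (S3).

### IV. Convergence to the amplitude equation

By Sec. I and continuity, there is $d>0$ such that, near threshold, $\gamma$ is the only zero of $D$ in $\operatorname{Re}\lambda\ge-d$. Let $R(t)$ have the Laplace transform $(\lambda-\gamma)/D(\lambda)$. This is analytic in that half-plane and equals $\Omega/(\mu\lambda)+O(\lambda^{-2})$ at infinity. Hence

$$
|R(t)|\le Ce^{-dt},\qquad \int_0^\infty R\,dt=\frac\gamma\eta\to\frac1{D_1}.
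$$

Let the seed be applied at time $t_i$, and extend $h$ by zero to earlier times. Equation (2) is equivalent to

$$
\dot h-\gamma h=\frac{\mu\dot h(t_i)}\Omega R(t-t_i)-(R*X_{\rm nl})(t).
$$

For $y_\gamma(s)=h(s/\gamma)/\gamma$ this reads

$$
y_\gamma(s)=y^0_\gamma(s)-\int_{-\infty}^se^{s-s'}\mathcal M_\gamma[y_\gamma](s')\,ds',\qquad \mathcal M_\gamma=\gamma^{-2}R*X_{\rm nl}.\tag{S4}
$$

Choose the origin of time so that the growing part of the linear solution $y_\gamma^0$ is $e^s$. Then

$$
\|y^0_\gamma-e^s\|_s\le C\min\big(e^s,\ \dot h(t_i)/\gamma\big).
$$

Equation (4) has the same form as (S4), with $e^s$ and $\mathcal M=a\mathcal N_1+b\mathcal N_2$. Both $\mathcal M_\gamma$ and $\mathcal M$ obey (S1) and (S2) without the factor $\gamma^2$. By (S3), $\mathcal M_\gamma[y]\to\mathcal M[y]$ uniformly for fixed $y$.

For a sufficiently negative $s_1$, both integral equations are contractions on the unit ball of the norm $\sup_{s\le s_1}e^{-s/2}\|y\|_s$, with constant $O(e^{s_1})$. This gives existence and uniqueness of $y$, and convergence $y_\gamma\to y$ for $s\le s_1$.

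On $[s_1,L]$, as long as $\|y_\gamma-y\|_s\le1$, the bound (S2) gives

$$
\|y_\gamma-y\|_s\le o(1)+C\int_{s_1}^s\|y_\gamma-y\|_{s'}\,ds'.
$$

Gronwall's inequality yields $\|y_\gamma-y\|_L\to0$. Finally, $X_{\rm nl}=O(\gamma^2)$ and $X_1/\gamma\to-\chi(0)y=-y/\Omega_c$. This proves Result 1. The same estimates show that $y$ depends continuously on $b$, and that it can be continued as long as $\|y\|_s$ stays finite.

### V. Derivation of the burst

We first compute the cubic part of $\mathcal N_2$. To lowest order,

$$
1+S_z=\frac12\Big|\int_{-\infty}^sy(s')e^{i\varepsilon s'}ds'\Big|^2,\qquad 
\partial_\xi S_x=-\int_{-\infty}^sy(s')\cos[\varepsilon(s-s')]\Big(\int_{s'}^sy^2\Big)ds'.
$$

The $\varepsilon$ integral of the first expression is $\pi\int_{-\infty}^sy^2$. That of the second is localized at $s'=s$ and vanishes. With $z=\sqrt{\pi b}\,y$, Eq. (4) becomes

$$
z'=z-z\int_{-\infty}^sz^2\,ds'-\mathcal R[z],\tag{S5}
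$$

where $\mathcal R$ collects $\mathcal N_1$ and the orders $r\ge5$ of $\mathcal N_2$. Without $\mathcal R$, Eq. (S5) is solved by $z_0=\operatorname{sech}s$.

To control $\mathcal R$ for all $s$, use the norm

$$
\|z\|_*=\int_{-\infty}^\infty e^{|s|/2}(|z|+|z'|)\,ds ,
$$

which dominates $\sup e^{|s|/2}|z|$. The order-$r$ parts of $\mathcal N_1$ and $\mathcal N_2$ satisfy

$$
\int e^{|s|/2}\,|\mathcal N^{(r)}[z]|\,ds\le\frac{(C\|z\|_*)^r}{r!}.
$$

Indeed, in a term with an explicit factor $z(s)$, that factor absorbs the weight, and the rest is bounded as in Sec. II. In every other term, $|s|\le|\Sigma|+\sum_j|s_j|$, where the $s_j$ are the scaled interaction times and merged times are counted twice. We then integrate over $s$ first, using $\int e^{|\Sigma|/2}G_\Lambda\,d\Sigma\le C$. On bounded sets, $\mathcal R$ and its Lipschitz constant are therefore $O(1/b)$, as a map from $\|\cdot\|_*$ to $L^1(e^{|s|/2}ds)$.

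Put $z=z_0+\zeta$. The linearized equation with source $w$ is

$$
\zeta'+\zeta\tanh s+2z_0\int_{-\infty}^sz_0\zeta\,ds'=w .
$$

Substitution verifies that it is solved by

$$
\zeta=z_0\Big[(1-s\tanh s)\int_{-\infty}^sz_0w\,ds'+\tanh s\int_0^s(\sinh s'+s'\operatorname{sech}s')\,w\,ds'\Big].
$$

The two kernels are bounded by $C(1+|s|)e^{-|s|}$ and $Ce^{|s'|-|s|}$. Together with the equation for $\zeta'$, this gives $\|\zeta\|_*\le C\int e^{|s|/2}|w|\,ds$.

In the full problem, $w$ consists of $-\mathcal R$ and terms at least quadratic in $\zeta$. For large $b$, the contraction principle gives a solution with $\|\zeta\|_*\le C/b$. As $s\to-\infty$ its nonlinear terms are $O(e^{3s/2})$, so $z\simeq[2+O(1/b)]e^s$. By uniqueness, $z/\sqrt{\pi b}$ is a translate of $y$. This proves Result 2.

### VI. Persistence without the Bloch–Siegert term

Let $b=0$ and define

$$
Q=\int_0^\infty e^{-\varepsilon^2/2\Lambda^2}\,\varepsilon\Big[\varepsilon S_z+yS_x+\sqrt{\varepsilon^2+y^2}\Big]d\varepsilon .
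$$

Since $|\mathbf S|=1$, we have $Q\ge0$, and $Q(-\infty)=0$. The Bloch equation gives

$$
Q'=y'\int_0^\infty e^{-\varepsilon^2/2\Lambda^2}\Big[\varepsilon S_x+\frac{\varepsilon y}{\sqrt{\varepsilon^2+y^2}}\Big]d\varepsilon .
$$

Now $S_x$ is odd in $\varepsilon$, and

$$
\varepsilon S_x^{(1)}=-y+\int_0^\infty y'(s-\sigma)\cos\varepsilon\sigma\,d\sigma,\qquad \int_0^\infty\Big(1-\frac\varepsilon{\sqrt{\varepsilon^2+y^2}}\Big)d\varepsilon=|y| .
$$

Integrating $Q'$ over time and removing the cutoff, we obtain

$$
\int_{-\infty}^sy'\Big[\mathcal N_1+\frac\pi2y'-y|y|\Big]ds'\ge0 .
$$

Inserting $a\mathcal N_1=y-y'$ gives Eq. (7).

The right-hand side of Eq. (7) is positive and nondecreasing, which yields the stated bounds on $y$. The left-hand side is bounded above, so $\int y'^2$ is bounded. Thus $\|y\|_s$ is finite for every $s$, and the solution is global. Continuity in $b$ completes Result 3.

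### VII. The narrow cavity

**Limit dynamics.** For $h\ne0$ the spectrum of Eq. (1) is discrete and simple. Indeed, two normalizable solutions of the three-term eigenvalue recursion have a constant Wronskian, which must vanish. For almost every $u$, the level $E_0$ is also simple at $h=0$. For these $u$, the eigenvalue $W(u,h)$ is isolated for all real $h$.

Since $|X|\le1$, Eq. (2) bounds $h$ and its first two derivatives in the slow time $\kappa t$, uniformly in $\kappa$. We use the adiabatic theorem [15]: under such bounds, a state starting in the eigenvector of an isolated simple eigenvalue follows that eigenvector, up to a phase, with error $O(\kappa)$ on bounded slow-time intervals.

Hence $\langle V\rangle-\partial_hW\to0$ for almost every $u$. Dominated convergence gives $X-\int f\,\partial_hW\,du\to0$. By the Arzelà–Ascoli theorem, every sequence $\kappa\to0$ has a subsequence along which $h$ converges to a solution of Eq. (8).

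**Expansion away from resonance.** Take $h>0$, and exclude small fixed windows around $u=\pm\omega$. Call a site *low* if $|E_n|<d_0$. For small $d_0$, no two neighbouring sites are low. This is clear for site $0$. For even $n\ne0$ and $n'=n\pm1$, it follows from

$$
\frac{E_{n'}}{n'}-\frac{E_n}n=\frac{\omega_0}{n'}\pm\omega_R ,
$$

which is bounded away from zero because $\omega_0/\omega_R$ is not an odd integer.

Let $\phi$ be the real normalized eigenvector, so that

$$
(W-E_n)\phi_n=\frac h2(\phi_{n-1}+\phi_{n+1}).
$$

Since $|W|\le h$, the part of $\phi$ on sites that are not low has norm $O(h)$. Thus $\partial_hW=\sum_n\phi_n\phi_{n+1}=O(h)$ and $W=O(h^2)$.

Using the recursion again, the part of $\phi$ on $|n|\ge2$ has norm $O(\vartheta)$, where

$$
\vartheta=h^2+\min\Big(1,\ \frac{h^2}{\min_{n\ne0}|E_n|}\Big).
$$

It follows that $\phi_0^2=1-O(\vartheta)$ and $\phi_{\pm1}=-h\phi_0/2E_{\pm1}+O(h\vartheta)$. All links not touching site $0$ contribute $O(h\vartheta)$. Therefore

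$$
\partial_hW=-\frac h2\Big(\frac1{E_1}+\frac1{E_{-1}}\Big)+O(h\vartheta).
$$

The zeros $u_n$ of the $E_n$ have bounded density, and $|E_n|\ge|u-u_n|$. The error thus averages to $O(h^3|\ln h|)$.

**Expansion near resonance.** At $u=\omega$ one has $E_n=n[\omega_0+(n+1)\omega_R]$ for even $n$, and $E_n=(n+1)(\omega_0+n\omega_R)$ for odd $n$. Only $E_0$ and $E_{-1}$ vanish.

In a small window, a Schrieffer–Wolff transformation, analytic for small $h$ [16], therefore gives an exact $2\times2$ Hamiltonian for this isolated pair. Its diagonal is even in $h$ and its off-diagonal element is odd. The entry for level $0$ is $-h^2/4E_1+O(h^4)$, and the coupling is $h/2+O(h^3)$. The detuning is $\epsilon+c(u)h^2+O(h^4)$, with $c(u)$ smooth and $c(\omega)=c$.

The branch $W$ is the lower eigenvalue for $\epsilon>0$ and the upper one for $\epsilon<0$. With $\rho=\sqrt{\epsilon^2+h^2}$, differentiation gives

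$$
\partial_hW=-\frac h{2E_1}-\frac{h\operatorname{sgn}\epsilon}{2\rho}+c(u)h\Big(1-\frac{|\epsilon|}\rho\Big)+\frac{c(u)h^3|\epsilon|}{2\rho^3}+O\Big(\frac{h^3}\rho\Big).
$$

We integrate against $2f(\omega-\epsilon)$. Up to $O(h^3|\ln h|)$, the second term gives the principal-value integral of $-h/2\epsilon$, plus $\varrho_1h^2$. The third gives $2c\varrho_0h^2$ and the fourth gives $c\varrho_0h^2$. All linear terms together give $-h\chi(0)=-h/\Omega_c$. Since $F$ is even, this proves Eq. (9).

**Trapping.** Let primes on $h$ denote derivatives with respect to $\kappa t$. By Eq. (9), there are $h_1,k_0>0$ with $-q\Omega F'(h)\ge k_0h$ on $[0,h_1]$. Choose $k_1>0$ with $k_1^2+2k_1<k_0$. Equation (8) then preserves $h'>k_1h$ until $h$ reaches $h_1$.

The quantity $h'^2/2+q\Omega F(h)$ starts at $\varsigma^2/2$ and decreases at rate $2h'^2$. It loses at least $k_1h_1^2$ during this initial rise. If $\varsigma^2<k_1h_1^2$, then $F(h)$ stays below a negative constant afterwards. Since $F(0)=0$, the field stays away from zero.

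Because $|W|\le|h|$, the motion is bounded and $h'$ is square integrable. Uniform continuity then gives $h',h''\to0$, and so $F'(h)\to0$. Near threshold, Eq. (9) places every stationary point in the occupied well at $h\simeq\eta/(\varrho_1+3c\varrho_0)$. With $X=-h/\Omega$, this proves Result 4 and Eq. (10).

### VIII. Flipped fraction and kinetic energy

We repeat Secs. II and III with $V$, as the measured operator, replaced by the projector on odd sites. No integration by parts is needed, and the term of even order $r\ge2$ is bounded by $\gamma(C\|y\|_s)^r/r!$. Only walks confined to a resonant pair contribute at order $\gamma$, and all others are $O(\gamma^2|\ln\gamma|)$. This gives the first relation in Eq. (11).

The energy balance $d\langle H\rangle/dt=\dot h\langle V\rangle$ gives

$$
\delta E_{\rm kin}+\omega_0P_e=-hX+\int^t\dot hX\,dt'=O(\gamma^2),
$$

which is the second relation. After a burst, Eq. (5) and Sec. V give $\int(1+S_z)\,d\varepsilon=2/b+O(b^{-2})$. Therefore $P_e\simeq\gamma\varrho_0/b\simeq\eta/c$, and Eq. (12) follows.

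## References

[1] P. Domokos and H. Ritsch, Phys. Rev. Lett. **89**, 253003 (2002).

[2] K. Baumann, C. Guerlin, F. Brennecke, and T. Esslinger, Nature **464**, 1301 (2010).

[3] R. M. Kroeze, Y. Guo, V. D. Vaidya, J. Keeling, and B. L. Lev, Phys. Rev. Lett. **121**, 163601 (2018).

[4] P. Kirton, M. M. Roses, J. Keeling, and E. G. Dalla Torre, Adv. Quantum Technol. **2**, 1800043 (2019).

[5] F. Piazza, P. Strack, and W. Zwerger, Ann. Phys. **339**, 135 (2013).

[6] Z. Zhang *et al.*, Phys. Rev. A **97**, 043858 (2018).

[7] M. Nairn, L. Giannelli, G. Morigi, S. Slama, B. Olmos, and S. B. Jäger, arXiv:2407.19706.

[8] J. D. Crawford, Phys. Rev. Lett. **73**, 656 (1994).

[9] N. J. Balmforth, P. J. Morrison, and J.-L. Thiffeault, arXiv:1303.0065.

[10] R. Bonifacio *et al.*, arXiv:quant-ph/0407112.

[11] G. Brodin, J. Zamanian, and J. T. Mendonça, arXiv:1505.01381.

[12] R. A. Barankov, L. S. Levitov, and B. Z. Spivak, Phys. Rev. Lett. **93**, 160401 (2004).

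[13] F. Bloch and A. Siegert, Phys. Rev. **57**, 522 (1940).

[14] S. Sorella and E. Tosatti, Europhys. Lett. **19**, 699 (1992).

[15] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950).

[16] S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. **326**, 2793 (2011).
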